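\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tw}{\mathit{tw}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Flags, satellites, and representations]{Flags, satellite rulings, and representations of the Chekanov--Eliashberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng and Rutherford proved that normal rulings of satellites of a Legendrian knot detect the finite-dimensional representations of its Chekanov--Eliashberg algebra. We give a short proof of their theorem by linear algebra. A representation gives a family of partial flags along the front, a ruling of a satellite gives a family of complete flags, and one passes between the two by adding or forgetting subspaces. The proof uses neither the DGA of the satellite nor the correspondence between rulings and augmentations.
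\end{abstract}

\maketitle

\section{Introduction}

Replacing a knot by several parallel copies often has the same effect on an invariant as replacing scalars by matrices. For Legendrian knots in standard contact $\R^3$, a precise result of this kind is due to Ng and Rutherford \cite{NR}. The scalar case is the theorem of Fuchs, Ishkhanov, and Sabloff \cite{F,FI,Sab}: the Chekanov--Eliashberg differential graded algebra (DGA) of a knot has an augmentation exactly when the front has a normal ruling.

To state the matrix case, write $\A(K,*)$ for the DGA over $\Z/2$ of a knot $K$ with base point $*$, and $S(K,L)$ for the satellite of $K$ with pattern $L$. The relevant patterns are the products of basic fronts $A_\Lambda$ and the full twists $\tw_\n$; definitions appear in Section~\ref{sec:background}. The purpose of this article is to give a simpler proof of the main theorem of \cite{NR}.

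\begin{theorem}[Ng--Rutherford]\label{thm:main}
Let $K\subset\R^3$ be a Legendrian knot, let $d$ divide twice its rotation number, and let $\n:\Z/d\to\Z_{\geq0}$ be nonzero and finitely supported. These conditions are equivalent:
\begin{itemize}
\item[(i)] $\A(K,*)$ has a $d$-graded representation of graded dimension $\n$;
\item[(ii)] $S(K,A_\Lambda)$ has a $d$-graded reduced normal ruling for some $\Lambda$ with $\n_\Lambda=\n$;
\item[(iii)] $S(K,\tw_\n)$ has a $d$-graded normal ruling.
\end{itemize}
\end{theorem}

We also obtain their sharper statement for an arbitrary pattern without cusps; see Theorem~\ref{thm:tech}.

The proof in \cite{NR} computes the DGA of the satellite and compares its augmentations with representations of a DGA of $K$ with several base points. It then applies a refinement of the scalar case drawn from algorithms of Sabloff and Henry \cite{Sab,H}. It also needs the Legendrian invariance of reduced ruling polynomials, which rests on two inductive lemmas about switches and on generalized rulings. Later work of Leverson--Rutherford \cite{LR} and Murray--Rutherford \cite{MR} gives counting formulas, which we do not reprove. That work also passes through the DGA of the satellite, and it takes the scalar counting theorem of \cite{HR} as input.

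None of these tools is used here. We quote only the invariance of $\A(K,*)$ and the description of its differential for a plat. Both sides of the theorem are translated into one kind of object, a \emph{flag system}: a chain complex with a flag of subcomplexes that varies along a front. A representation on $V$ gives a flag system on $K$ whose successive quotients are copies of $V$. A ruling gives a system of complete flags. A complete flag in $V$, carried around $K$, refines a system of the first kind on $K$ to a system of the second kind on parallel copies of $K$. The flag may come back changed, and the role of the pattern is to restore it. The full twist always suffices, because any two flags have a common opposite. Its rulings need not be assumed reduced, because a differential that preserves two opposite flags is zero.

\begin{remark}
The ingredients have clear antecedents. Flag systems are an elementary version of the Morse complex sequences of Pushkar and Henry \cite{H} and of the sheaves of Shende, Treumann, and Zaslow \cite{STZ}, whose microlocal monodromy is our monodromy; see also Haiden \cite{Ha}. Section~\ref{ssec:simple} reproves Barannikov's analysis of flagged complexes \cite{B}, which Chekanov and Pushkar \cite{ChP} used to construct rulings. Theorem~\ref{thm:rep} is a weak form, concerning objects only, of the correspondence with sheaves proved in rank one in \cite{NRSSZ} and formulated in higher rank in \cite{CNS}; see \cite{Liu} for a recent categorical comparison. Its proof uses Sivek's half-disks \cite{Siv} and K\'alm\'an's matrices \cite{Ka}. The Bruhat decomposition and a differential on $V$ enter the study of satellites in \cite{LR}, and \cite{MR} relates reduced rulings to the vanishing of that differential. Our contribution is to compare $K$ with its satellite directly on flags, and the short proof that results.
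\end{remark}

The article is organized as follows. Section~\ref{sec:background} fixes conventions. Section~\ref{sec:flags} introduces flag systems and relates them to rulings. Section~\ref{sec:reps} relates them to representations and proves Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

Throughout, vector spaces are finite-dimensional over $\Z/2$ and graded by $\Z/d$. Subspaces are graded and bases are homogeneous. The differential $\delta$ of a complex has degree $+1$.

\subsection{Fronts}
We identify a Legendrian link with its front, and equip it with a \emph{Maslov potential} $\mu$. This function takes values in $\Z/d$, is constant between cusps, and is larger by $1$ on the upper branch of a cusp than on the lower branch.

An \emph{event} is a vertical line through a singularity of the front. We assume that the singularities on each event consist of one crossing, or of left cusps only, or of right cusps only. The events cut the plane into \emph{slices}, and the arcs in a slice occupy \emph{positions} $1,2,\dots$, counted from the top. A \emph{strip} is a union of consecutive slices and the events between them. Its \emph{strands} are the maximal smooth arcs in it; they pass straight through crossings and stop at cusps.

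\subsection{Legendrian satellites}
All our patterns are without cusps. Thus a \emph{pattern} $L$ is a positive braid on $n\geq1$ strands, drawn as a front, whose Maslov potential takes the same values $\eta_1,\dots,\eta_n$ in positions $1,\dots,n$ at both ends.

The \emph{basic front} $A_k$ is the braid $\sigma_1\cdots\sigma_{k-1}$, in which the top strand descends to the bottom, with a constant potential. A vertical stack of basic fronts is written $A_\Lambda$, where $\Lambda$ lists their sizes and potentials, and $\n_\Lambda(j)$ is its number of strands of potential $j$. In the half twist $\Delta_n$, every two strands cross once. The \emph{full twist} $\tw_\n$ is $\Delta_n\Delta_n$, with $\n(j)$ strands of potential $j$ in any fixed order.

Let $K$ be an oriented knot whose crossings, cusps, and base point $*$ have distinct $x$-coordinates. To form $S(K,L)$, take $n$ copies of $K$, shifted slightly in the vertical direction and numbered from the top. Then splice in $L$ at $*$, so that the orientation of $K$ runs from the beginning of $L$ to its end. The $i$-th copy has potential $\mu+\eta_i$. Write $a_i$ for the $i$-th copy of a strand $a$. Each event of $K$ becomes a strip of $S(K,L)$, which we call its \emph{cluster}.
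\begin{itemize}
\item At a crossing of $a$ and $b$, each $a_i$ crosses each $b_j$ once.
\item At a left cusp with upper branch $a$ and lower branch $b$, the cluster begins with $n$ cusps, whose branches are in the order $a_1,b_1,\dots,a_n,b_n$. Then $b_i$ crosses $a_j$ once for each $i<j$, giving the order $a_1,\dots,a_n,b_1,\dots,b_n$. A right cusp is the mirror image.
\end{itemize}
The crossings of a cluster are perturbed to have distinct $x$-coordinates. Our arguments apply to any such perturbation.

\subsection{Normal rulings}
\begin{definition}
A \emph{$d$-graded normal ruling} assigns to each slice a pairing of its positions, that is, an involution $\rho$ without fixed points, subject to the following.
\begin{itemize}
\item In each pair, the upper potential exceeds the lower by $1$.
\item The two branches of a cusp are paired. All other pairs continue unchanged past a cusp event.
\item At a crossing in positions $k,k+1$, these positions are not paired. If $\rho$ is the pairing on the left, the pairing on the right is either $\tau\rho\tau$, where $\tau=(k\ \,k+1)$, or $\rho$. In the second case the crossing is a \emph{switch}, and $\rho$ must be \emph{normal at $k$}: the intervals joining $k$ to $\rho(k)$ and $k+1$ to $\rho(k+1)$ are disjoint or nested.
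\end{itemize}
A ruling of $S(K,L)$ is \emph{reduced} if it has no switches in the clusters of left cusps.
\end{definition}

\subsection{The DGA and its representations}
The DGA $(\A(K,*),\partial)$ is freely generated by the Reeb chords of $K$ and an invertible element $t$ of degree $0$, with $\partial t=0$. The element $t$ does not commute with the chords. A \emph{$d$-graded representation} on $V$ is a unital, degree-preserving algebra map $f:\A(K,*)\to\End(V)$ with $f\circ\partial=0$. As in \cite{NR}, an element of $\End(V)$ has degree $j$ if it lowers degrees by $j$. The \emph{graded dimension} of $V$ records its dimension in each degree.

\begin{theorem}[\cite{Ch,ENS,NgSFT}]\label{thm:inv}
A Legendrian isotopy or a change of base point alters $\A(K,*)$ by a stable tame isomorphism fixing $t$. In particular, it does not change which pairs $(V,f(t))$ arise from $d$-graded representations.
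\end{theorem}

A \emph{plat} is a front whose only cusp events are its first and last events. Label its crossings $q_1,\dots,q_M$ from the left, its nonempty slices $0,\dots,M$ from the left, and its right cusps $c_1,\dots,c_m$ from the top. A \emph{half-disk} is the region between two paths in the front that start at a common left cusp, run to the right without meeting again, and stop on a vertical line in some slice. A path may turn at a crossing if the region covers only one quadrant there. The \emph{word} of the half-disk lists these corners counterclockwise: first along the upper path from right to left, then along the lower path from left to right. Let $H_s$ be the strictly upper triangular $2m\times2m$ matrix whose $(i,j)$ entry is the sum of the words of the half-disks ending in positions $i<j$ of slice $s$.

\begin{theorem}[\cite{NgCLI}]\label{thm:plat}
Let $K$ be a plat, with $*$ on the loop that replaces $c_1$ in the resolved Lagrangian diagram. The Reeb chords are the $q_s$ and the $c_j$. If $q_s$ involves positions $k,k+1$, with potentials $\mu_k,\mu_{k+1}$ in slice $s-1$, then $|q_s|=\mu_k-\mu_{k+1}$. The differential is
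\[
\partial q_s=(H_{s-1})_{k,k+1},\qquad \partial c_j=t_j+(H_M)_{2j-1,2j}.
\]
Here $t_j=1$ for $j>1$, and $t_1$ is $t$ or $t^{-1}$ according as $K$ passes downward or upward through $c_1$.
\end{theorem}

\section{Flag Systems and Normal Rulings}\label{sec:flags}

In this section we define flag systems and show that systems of complete flags detect normal rulings.

\subsection{Flag systems}
Suppose that each slice of a front is assigned a complex $W$ and a flag of subcomplexes
\[
0=F_0\subset F_1\subset\dots\subset F_N=W,
\]
where $N$ is the number of positions. We require the complexes on the two sides of a crossing to be equal. At a cusp event, the complex on the side with fewer strands must be a subcomplex of the other.

Consider a strip with at most one cusp event. A \emph{splitting} of the strip is a decomposition $\bigoplus_a W_a$ of its largest complex into subspaces indexed by its strands, such that in every slice $F_i$ is the sum of the $W_a$ over the top $i$ strands. The $W_a$ need not be subcomplexes.

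\begin{definition}\label{def:system}
These data form a \emph{flag system} if
\begin{itemize}
\item[(a)] every strip consisting of two slices has a splitting, and
\item[(b)] $F_{k+1}/F_{k-1}$ is acyclic next to each cusp with branches in positions $k,k+1$.
\end{itemize}
The \emph{layer} at a point $p$ of the front in position $i$ is the complex $F_i/F_{i-1}$, with degrees lowered by $\mu(p)$. The system is \emph{reduced} if $\delta$ vanishes on all layers. It is \emph{simple} if every layer is a line in degree $0$.
\end{definition}

Simple systems are reduced, since $\delta^2=0$. The definition is symmetric under reflection in a vertical line. For the flags $F,F'$ on the two sides of a crossing in positions $k,k+1$, condition (a) says that
\begin{equation}\label{eq:cross}
F_i'=F_i\ \ (i\neq k),\qquad F_k\cap F_k'=F_{k-1},\qquad F_k+F_k'=F_{k+1}.
\end{equation}
In a reduced system $\delta$ maps both $F_k$ and $F'_k$ into $F_{k-1}$, so at a crossing
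\begin{equation}\label{eq:zero}
\delta F_{k+1}\subset F_{k-1}.
\end{equation}

The next lemma is a form of a standard fact about reduced words in the Bruhat decomposition.

\begin{lemma}\label{lem:split}
In a flag system, a strip has a splitting if it has no cusps and no two of its strands cross twice. Every cluster of a satellite has a splitting.
\end{lemma}

\begin{proof}
By symmetry we may ignore clusters of right cusps. Start with a splitting at the first event and move to the right. Suppose that the next crossing has strand $a$ in position $k$ and strand $b$ in position $k+1$ on its left. Replace $W_b$ by $F_k'\cap(W_a\oplus W_b)$. By \eqref{eq:cross}, this is a complement to $W_a$ in $W_a\oplus W_b$, and the new decomposition gives the flag $F'$. It still gives all the earlier flags, because $a$ lies above $b$ in every earlier slice of the strip that meets $b$.
\end{proof}

\subsection{Monodromy}
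Suppose that a strand $a$ has positions $i$ and $j$ on the two sides of an event, where the flags are $F$ and $F'$. A splitting shows that the subcomplex $F_i\cap F_j'$ maps onto both layers of $a$ with the same kernel. This gives a canonical isomorphism of complexes between the two layers, which we call \emph{transport}. In any splitting it is induced by the identity of $W_a$.

In a reduced system we can also transport around a cusp. Indeed, condition (b) then says that $\delta$ induces an isomorphism from the layer of the lower branch $b$ to the layer of the upper branch $a$. It follows that $\delta W_b$ is a complement to $F_{k-1}$ in $F_k$, so the splitting at a cusp can be chosen with
\begin{equation}\label{eq:cusp}
W_a=\delta W_b.
\end{equation}

The \emph{monodromy} of a reduced system on an oriented knot is the pair $(V,T)$, where $V$ is a layer and $T:V\to V$ is transport once around the knot \emph{against} the orientation. The map $T$ preserves degrees, and up to isomorphism the pair does not depend on the layer chosen.

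\subsection{Simple systems}\label{ssec:simple}
Let $F$ be a complete flag in a complex. A \emph{normal basis} for $F$, with pairing $\rho$, is a basis $e_1,\dots,e_N$ such that $F_i=\langle e_1,\dots,e_i\rangle$ and $\delta e_j=e_{\rho(j)}$ whenever $\rho(j)<j$. The remaining basis vectors are then cycles, so $F$ consists of subcomplexes. The flag determines $\rho$: the least $i$ with $\delta F_j\subset\delta F_{j-1}+F_i$ is $\rho(j)$ if $\rho(j)<j$, and is $0$ otherwise.

A complete flag $F'$ that differs from $F$ exactly in position $k$ has $F_k'=F_{k-1}+\langle v\rangle$ with $v=e_{k+1}$ or $v=e_k+e_{k+1}$. The second choice is available when $e_k$ and $e_{k+1}$ have equal degrees.

\begin{lemma}\label{lem:bar}
If $\rho(k)\neq k+1$, then $F'$ has a normal basis. Its pairing is $\rho$ if $v=e_k+e_{k+1}$ and $\rho$ is normal at $k$, and is $\tau\rho\tau$ otherwise.
\end{lemma}

\begin{proof}
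If $v=e_{k+1}$, exchange $e_k$ and $e_{k+1}$. Now let $v=e_k+e_{k+1}$. Write $\{k,k+1\}=\{i,j\}$ and change the basis as follows.
\begin{itemize}
\item If exactly one of $e_k,e_{k+1}$ is a cycle, let it be $e_i$. Replace $e_j$ by $v$.
\item Otherwise, choose the names so that $\rho(i)<\rho(j)$. Replace $e_j$ by $v$, and $e_{\rho(j)}$ by $e_{\rho(i)}+e_{\rho(j)}$.
\end{itemize}
In both cases the matrix of $\delta$ is unchanged, and $j=k$ precisely when $\rho$ is normal at $k$. If $j=k$, the new basis is a normal basis for $F'$ with pairing $\rho$. If $j=k+1$, it is a normal basis for $F$ whose $(k+1)$-st vector is $v$, and we exchange vectors as before.
\end{proof}

\begin{theorem}\label{thm:rul}
In a simple flag system every slice has a normal basis, and the pairings form a $d$-graded normal ruling. Every $d$-graded normal ruling arises in this way.
\end{theorem}

\begin{proof}
Given a simple system, construct normal bases from left to right. At a left cusp with lower branch $b$, adjoin the generator of $W_b$ and its differential. At a crossing, \eqref{eq:zero} gives $\rho(k)\neq k+1$, and Lemma~\ref{lem:bar} applies. At an event with right cusps, condition (b) forces the branches of each cusp to be paired, so their basis vectors span a subcomplex $C\subset W$. Let $W'\subset W$ be the complex on the right. The chain map $W'\to W/C$ respects flags and is bijective on the layer of each surviving strand. It is therefore an isomorphism of flagged complexes, and we pull back the remaining basis vectors. The resulting pairings obey the rules at cusps and crossings. They obey the grading rule because $\delta$ has degree $1$.

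Given a ruling, construct complexes with normal bases from left to right. At a left cusp, add a direct summand with basis $\delta e,e$ in the degrees given by $\mu$. At a right cusp, delete the two corresponding basis vectors. At a crossing, apply Lemma~\ref{lem:bar} with $v=e_k+e_{k+1}$ for a switch and $v=e_{k+1}$ otherwise. The vector $v$ is homogeneous, since the grading rule forces the two strands at a switch to have equal potential.
\end{proof}

\section{Representations and Satellites}\label{sec:reps}

We first describe the effect of a pattern on flags. We then state the criterion for a general pattern, deduce Theorem~\ref{thm:main} from it, and prove the criterion.

\subsection{Galleries}
\begin{definition}
An \emph{$L$-gallery} in a vector space $V$ assigns a complete flag in $V$ to each slice of the pattern $L$. The degree of the $i$-th quotient must be the potential in position $i$. The flags on the two sides of a crossing in positions $k,k+1$ must differ exactly in position $k$.
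\end{definition}

For example, attach a basis of $V$ to the strands of $L$, matching degrees with potentials. The spans of the top $i$ vectors in each slice then form a gallery.

\begin{lemma}\label{lem:gallery}
Let $T$ be a degree-preserving automorphism of a space $V$ of graded dimension $\n\neq0$.
\begin{enumerate}
\item For some $\Lambda$ with $\n_\Lambda=\n$, there is an $A_\Lambda$-gallery from a flag $E$ to $TE$.
\item There is a $\tw_\n$-gallery from a flag $E$ to $TE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We build a basis in stages. Suppose that the vectors chosen so far span a $T$-invariant subspace $U\neq V$. Choose a homogeneous $v\notin U$ and append $v,Tv,\dots,T^{k-1}v$, with $k$ maximal such that these are independent modulo $U$. The new span $U'$ is again invariant. Attach the new vectors, in order, to the strands of a copy of $A_k$ with potential $\deg v$, placed below the earlier basic fronts. At the end of $A_k$ their order is $Tv,\dots,T^{k-1}v,v$. Since $TU=U$ and $TU'=U'$ at every stage, $T$ carries the first flag of the resulting gallery to the last.

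(2) Let $E$ be any complete flag whose quotients have the degrees $\eta_1,\dots,\eta_n$ prescribed by $\tw_\n$, and put $E'=TE$. We construct a flag $G$ with $G_i$ complementary to both $E_{n-i}$ and $E'_{n-i}$, starting from $G_0=0$. Given $G_i$, neither of the hyperplanes $G_i+E_{n-i-1}$ and $G_i+E'_{n-i-1}$ contains all vectors of degree $\eta_{n-i}$. No vector space is a union of two proper subspaces, so some $v$ of this degree avoids both. Put $G_{i+1}=G_i+\langle v\rangle$.

The lines $E_i\cap G_{n+1-i}$, attached to the strands of the first half twist, give a gallery from $E$ to $G$. The lines $G_i\cap E'_{n+1-i}$, attached to the second, give one from $G$ to $E'$.
\end{proof}

\subsection{A criterion for the existence of representations}
\begin{theorem}\label{thm:tech}
Let $L$ be a pattern without cusps. Then $S(K,L)$ has a $d$-graded reduced normal ruling if and only if there are a $d$-graded representation $f$ of $\A(K,*)$ on some $V$ and an $L$-gallery in $V$ from a flag $E$ to $f(t)E$. If $L$ begins with a half twist on all its strands, the same equivalence holds with the word ``reduced'' omitted.
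\end{theorem}

\begin{remark}
This is the criterion of \cite[Section 4.2]{NR} stated without coordinates. Let $P_k(x)$ be the identity matrix with the block $\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$ inserted in rows and columns $k,k+1$. Choose a basis in which $E$ is the standard flag. The flags that differ from $gE$ exactly in position $k$ are the $gP_k(x)E$, where $x\in\Z/2$ must vanish if the two degrees involved differ. So the galleries starting at $E$ end at the flags $M_LE$, where $M_L$ runs over the graded specializations of the path matrix of $L$, which is the product of these matrices over its crossings. The condition $f(t)E=M_LE$ says that $f(t)=M_LU$ with $U$ upper triangular.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given (i), apply Lemma~\ref{lem:gallery} with $T=f(t)$. Theorem~\ref{thm:tech} then gives (ii) and (iii). Conversely, (ii) or (iii) gives a representation and a gallery by Theorem~\ref{thm:tech}. The degrees of the quotients of $E$ show that the graded dimension is $\n$.
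\end{proof}

\subsection{Representations and flag systems}
The next result is the only place where the DGA is used.

\begin{theorem}\label{thm:rep}
There is a $d$-graded representation $f$ of $\A(K,*)$ on $V$ with $f(t)=T$ if and only if $K$ carries a reduced flag system with monodromy isomorphic to $(V,T)$.
\end{theorem}

\begin{proof}
\emph{Step 1: Plats.} Suppose that $K$ is as in Theorem~\ref{thm:plat}. The matrix $H_0$ has entries $1$ in places $(2j-1,2j)$ and $0$ elsewhere. Let $q_s$ involve positions $k,k+1$. Half-disks ending in both of these positions close up at $q_s$. The others continue, and a lower path in position $k$ or an upper path in position $k+1$ has the option of turning a corner. Hence
\begin{equation}\label{eq:rec}
H_s=P_k(q_s)^{-1}\,H_{s-1}^\circ\,P_k(q_s),
\end{equation}
where $H^\circ_{s-1}$ is $H_{s-1}$ with its $(k,k+1)$ entry $\partial q_s$ replaced by $0$. Here we use that $P_k(x)^{-1}$ has the block $\left(\begin{smallmatrix}0&1\\1&x\end{smallmatrix}\right)$.

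A \emph{frame} for slice $s$ is a degree-preserving isomorphism $g:V^{2m}\to W$, where the degrees in the $i$-th summand are raised by the potential in position $i$. It determines a flag, with $F_i$ the image of the first $i$ summands, and it identifies each layer with $V$. The complements to the first summand of $V\oplus V$ are the graphs $\{(Qv,v)\}$. Therefore, if $g$ is a frame for slice $s-1$, the flags $F'$ satisfying \eqref{eq:cross} are exactly those of the frames $gP_k(Q)$ for slice $s$, with $Q\in\End(V)$ of degree $|q_s|$. The images of the summands under $gP_k(Q)$ form a splitting. They show that, in these two frames, transport past the crossing is the identity of $V$.

Given $f$, let $W=V^{2m}$, graded as for slice $0$, with $\delta=f(H_0)$. Define frames by $g_0=\mathrm{id}$ and $g_s=g_{s-1}P_k(f(q_s))$. Since $f(\partial q_s)=0$, equation \eqref{eq:rec} gives
\begin{equation}\label{eq:frame}
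g_s^{-1}\delta g_s=f(H_s).
\end{equation}
These matrices are strictly upper triangular, so the flags consist of subcomplexes and $\delta$ vanishes on the layers. The map induced by $\delta$ at each left cusp is the identity. At $c_j$ it is $f(t_j)$, since $f(\partial c_j)=0$. We thus have a reduced system in which all transport is the identity, except that transport upward around $c_1$ is $f(t_1)$. For either orientation of $c_1$, the monodromy is $f(t)$.

Conversely, take a reduced system with monodromy $(V,T)$. Identify all layers with $V$ by transport along $K\setminus\{c_1\}$. Define $g_0$ on the summand $2j$ by any graded lift of the layer to $F_{2j}$, and on the summand $2j-1$ by this lift followed by $\delta$. Then \eqref{eq:frame} holds for $s=0$. Suppose that it holds for $s-1$; note that $H_{s-1}$ involves only $q_1,\dots,q_{s-1}$. By \eqref{eq:zero} we have $f(\partial q_s)=0$. Define $f(q_s)$ so that $g_s=g_{s-1}P_k(f(q_s))$ gives the flag in slice $s$. Then \eqref{eq:rec} gives \eqref{eq:frame} for $s$.

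Finally, set $f(t)=T$ and $f(c_j)=0$. All the frames induce our chosen identifications of the layers. So the $(2j-1,2j)$ entry of $f(H_M)$ is transport upward around $c_j$, which equals $f(t_j)$. Hence $f(\partial c_j)=0$, and $f$ is a representation.

\smallskip
\emph{Step 2: General fronts.} Any front can be made into a plat as follows. Take a left cusp and, within the slice to its left, pull it down through all strands beneath it by Reidemeister II moves. Then pull it leftward, below the whole front, to a fixed vertical line. Do this for each left cusp in turn, and symmetrically for the right cusps. By Theorem~\ref{thm:inv}, it suffices to show that one such move does not change the possible monodromies of reduced systems.

Let $a,b$ be the branches of the cusp, in positions $k,k+1$, and let $W$ be the complex just to the right of its original location. Let $Y$ be the strip containing the new crossings.

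Given a system before the move, choose a splitting at the cusp satisfying \eqref{eq:cusp}. Then $W=W'\oplus C$ as complexes, where $W'$ is the complex on the left and $C=W_a\oplus W_b$. Use this splitting to define flags on $Y$. Each member is a subcomplex, being the sum of a member of the flag of $W'$ and one of $0,W_a,C$. Along the rest of the extended branches, add the direct summand $C$ to each complex, with $W_a,W_b$ as the last two layers. This is a reduced system with the same monodromy.

Given a system after the move, split $Y$ by Lemma~\ref{lem:split}. In the slices where $a,b$ run along the bottom, discard their layers by passing to the subcomplex $F_{N-2}$. Discard the interior slices of $Y$ as well. The splitting of $Y$ is now a splitting at the original cusp. The discarded quotients $F_N/F_{N-2}$ are isomorphic to one another, and to $F_{k+1}/F_{k-1}$ at the right end of $Y$, by chain maps induced by inclusions. On the layers of $a$ and $b$ these maps are transport. Thus condition (b) holds at the original cusp, and the monodromy is unchanged.
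\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}
By Theorem~\ref{thm:rep}, we may replace representations by reduced flag systems on $K$. We take $V$ to be the layer at $*$ and replace $f(t)$ by the monodromy $T$.

\smallskip
\emph{From a gallery to a ruling.} Suppose that we have a reduced system on $K$ and an $L$-gallery from $E$ to $TE$. Transport $TE$ from $*$ along the orientation of $K$. This puts a complete flag in every layer, and it returns to $*$ as $E$. Taking preimages refines the flags on $K$ to complete flags on the slices of $S(K,L)$ between clusters. Across $L$ we do the same, using the gallery in the layer at $*$. All these flags consist of subcomplexes, because $\delta F_i\subset F_{i-1}$.

It remains to fill in the clusters. At an event of $K$, choose a splitting, and choose a basis of each $W_a$ adapted to the complete flag in its layer. At a cusp, arrange that \eqref{eq:cusp} holds and that $\delta$ carries the basis of $W_b$ to that of $W_a$. Attach the $i$-th basis vector of each $W_a$ to the strand $a_i$. The spans of the top vectors define flags throughout the cluster, which agree at both ends with those already chosen.

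These flags also consist of subcomplexes. The new members lie between $F_{k-1}$ and $F_{k+1}$, so at a crossing this follows from \eqref{eq:zero}. At a cusp it holds because $a_i$ stays above $b_i$. Condition (b) holds at the $i$-th cusp because $\delta$ sends the vector of $b_i$ to that of $a_i$. We have built a simple system on $S(K,L)$, and Theorem~\ref{thm:rul} gives a $d$-graded normal ruling.

In the cluster of a left cusp, take a normal basis on the left and adjoin the chosen bases of $W_a$ and $W_b$. Ordered by the strands, these vectors form a normal basis in every later slice of the cluster. So $a_i$ stays paired with $b_i$, there are no switches, and the ruling is reduced.

\smallskip
\emph{From a ruling to a gallery.} Realize a $d$-graded normal ruling of $S(K,L)$ by a simple system, using Theorem~\ref{thm:rul}. Between clusters, keep only every $n$-th member of each flag. These members do not change across $L$. By Lemma~\ref{lem:split}, each cluster has a splitting into lines $W_{a_i}$, and the sums $W_a=\bigoplus_iW_{a_i}$ split the corresponding event of $K$. At a cusp of $K$, the quotient $F_{k+1}/F_{k-1}$ is an iterated extension of the acyclic quotients at the $n$ cusps of the cluster, so it is acyclic. We obtain a flag system on $K$ with $n$-dimensional layers.

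We claim that this system is reduced. All its layers have homology of the same total dimension, by transport along strands and by the long exact sequence at cusps. Since $\delta$ vanishes on a layer exactly when this dimension is $n$, it is enough to find one layer on which $\delta$ vanishes.
\begin{itemize}
\item Suppose that the ruling is reduced. At the right end of the cluster of a left cusp, it pairs $a_i$ with $b_i$ for every $i$. The normal basis vectors of $a_1,\dots,a_n$ are then cycles, and they span the layer of $a$.
\item Suppose instead that $L$ begins with a half twist. Split the half twist by Lemma~\ref{lem:split}. This gives a basis of the layer at $*$ in which $\delta$ is both strictly upper and strictly lower triangular, hence zero.
\end{itemize}
This proves the claim.

The members of the flags that we forgot give a complete flag in each layer away from $*$, and an $L$-gallery in $V$ from some $E$ to some $E'$. Transport along a strand $a$ respects these flags, since on both sides of an event they are the partial sums of $W_{a_1},\dots,W_{a_n}$. Transport around a cusp respects them too. Indeed, next to the $n$ cusps the strands are in the order $a_1,b_1,\dots,a_n,b_n$, so
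\[
\delta W_{b_i}\subset F_{k-1}\oplus\bigoplus_{j\leq i}\,(W_{a_j}\oplus W_{b_j}).
\]
Also $\delta W_{b_i}\subset F_k=F_{k-1}\oplus W_a$. The isomorphism induced by $\delta$ therefore maps the $i$-th member of the flag of $b$ into, and hence onto, the $i$-th member of the flag of $a$. It follows that transport along the orientation of $K$ carries $E'$ to $E$. In other words, $E'=TE$. \qed

\end{document}
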